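\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KLDR}{KLDR}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Simple Models and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of Molavi's characterization of the one-state models closest to a stationary process in Kullback--Leibler divergence rate. In suitable coordinates, a one-state model consists of one ARMA(1,1) series and independent white noise. Its divergence rate then splits into the logarithm of a scalar forecast-error variance and a non-negative term that can always be set to zero. The characterization can be read off from this identity, with no Riccati equation and no first-order conditions. The same approach gives short proofs of the companion results on variance matching, exponentially ergodic processes, and Markovian $d$-state models.
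\end{abstract}

\section{Introduction}

A forecaster who summarizes many time series by one state variable must decide what that variable tracks and how quickly it forgets the past. \citet{Molavi} determines both choices for an agent who uses the linear-Gaussian one-state model that best fits the truth. His main characterization, Theorem~2 of that paper, reduces a non-convex problem over matrices to maximizing the top eigenvalue of a symmetric matrix $\Omega(a,\eta)$ over two scalars.

The original proof starts from the multivariate Kalman filter and its algebraic Riccati equation. It reparameterizes the model by a singular value decomposition built from the Riccati solution, and differentiates the resulting objective with respect to an $n\times n$ matrix. It then classifies the critical points using the Sherman--Morrison formula and compares their values.

This paper replaces that argument with one identity. I show that every one-state model singles out an index of the observables, described by a unit vector $u$, and forecasts it by a rule with two parameters, $a$ and $\eta$. The true mean-squared error of the rule is $1-u'\Omega(a,\eta)u$, and the model's divergence rate satisfies
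\begin{equation}\label{eq:identity}
2\KLDR(\theta)=\log\bigl(1-u'\Omega(a,\eta)u\bigr)+\sum_{i=1}^n(g_i-1-\log g_i)+\text{constant}.
\end{equation}
The positive numbers $g_i$ can all be made equal to one without changing $(a,\eta,u)$. Since $\log g\le g-1$, the best model maximizes $u'\Omega(a,\eta)u$, and the theorem follows.

The proof covers the theorem under its original assumptions and uses none of Molavi's lemmas. Theorems \ref{thm:main}--\ref{thm:markov} below are his, and they carry the same numbers as in his paper. The contribution here is their proofs.

\paragraph*{Related Literature.} The closest work is \citet{Molavi}, which grew out of \citet{CREE} and contains the only earlier proof of the theorem that I know. \citet*{MTV} apply a related framework to asset prices.

The ingredients of the new proof are classical. Separating a vector series into a dynamic part and white noise by a linear transformation is an idea of \citet{BoxTiao} and \citet{PenaBox}. That an autoregression observed with noise is an ARMA process is discussed by \citet{GrangerMorris}. The sum in \eqref{eq:identity} is the covariance loss of \citet{JamesStein}, and my argument for variance matching adapts the autocorrelation-matching property of linear prediction \citep{Makhoul}. I prove the cases of these facts that I need.

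The paper also borrows from the literature on source separation, which writes Gaussian likelihoods in terms of an unmixing matrix, e.g., \citet{PhamGarat} and \citet{DegerineZaidi}. Once the model is in normal form and $(a,\eta)$ is fixed, the remaining matrix problem is the one solved by \citet[Propositions~1 and~2]{ScheiblerOno} and \citet*[Proposition~2]{INA}. Like Molavi, they solve the stationarity equations and compare the solutions, a step that \eqref{eq:identity} makes unnecessary. Finally, the indices selected in Theorems \ref{thm:exp} and \ref{thm:markov} are the autocorrelation factors of \citet{SwitzerGreen}. \citet{TurnerSahani} give a likelihood interpretation of the closely related method of slow feature analysis.

\paragraph*{Outline.} Section \ref{sec:framework} fixes the setting. Section \ref{sec:char} states and explains the results, and Section \ref{sec:conclusion} closes the paper. The appendix contains all proofs. Its first two parts are the complete proof of the main theorem.

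\section{Framework}\label{sec:framework}

The assumptions and notation in this section are those of \citet{Molavi}.

\subsection{Environment}

An agent sees the history of a vector $y_t\in\mathbb{R}^n$, $t\in\mathbb{Z}$. Its true law $\PP$, with expectation $\E$, is stationary, ergodic, and purely non-deterministic. It has mean zero, finite second moments, densities $f(y_1,\dots,y_T)$, and a finite entropy rate. Write
\[
\Gamma_l\equiv\E[y_ty_{t-l}'],\qquad C_l\equiv\tfrac12\Gamma_0^{-1/2}(\Gamma_l+\Gamma_l')\Gamma_0^{-1/2}.
\]
As in Molavi's statements of the theorems, redundant variables have been removed, so $\Gamma_0$ is invertible.

For a unit vector $u$, define the \emph{index}
\[
y^u_t\equiv u'\Gamma_0^{-1/2}y_t .
\]
Under $\PP$, it has variance one and lag-$l$ autocorrelation $u'C_lu$. Hence the spectral radius $\rho(C_l)$ is at most one. Pure non-determinism gives $C_l\to0$. No index can therefore satisfy $y^u_t=\pm y^u_{t-1}$ almost surely with a fixed sign, and so $\rho(C_1)<1$.

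\subsection{Simple Models}

A \emph{$d$-state model} $\theta=(A,B,Q,R)$ is the stationary Gaussian process
\[
z_t=Az_{t-1}+w_t,\qquad y_t=B'z_t+v_t,
\]
where $z_t\in\mathbb{R}^d$, $\rho(A)<1$, and $w_t$ and $v_t$ are independent Gaussian white noises with variances $Q\succ0$ and $R\succeq0$. I write $E^\theta$ for expectations under the model and $E^\theta_t$ for expectations conditional on $y_t,y_{t-1},\dots$. The model is \emph{non-singular} if $E^\theta[y_ty_t']$ is invertible.

\subsection{The Notion of Fit}

A non-singular model with densities $f^\theta$ has the Kullback--Leibler divergence rate
\[
\KLDR(\theta)\equiv\lim_{T\to\infty}\frac1T\,\E\left[\log\frac{f(y_1,\dots,y_T)}{f^\theta(y_1,\dots,y_T)}\right].
\]
Singular models have $\KLDR(\theta)=+\infty$ and can be ignored. The minimizers of $\KLDR$ among $d$-state models are called \emph{pseudo-true}. Throughout, ``constant'' means a finite term that does not depend on $\theta$.

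\section{Characterization of Pseudo-True Models}\label{sec:char}

I first describe the one-state models in convenient coordinates and then turn to those that fit best.

\subsection{A Normal Form}

A single state can create serial correlation in only one direction. The next result takes that direction to be the first coordinate vector, $e_1$:

\begin{proposition}[normal form]\label{prop:normal}
A stationary process is a non-singular one-state model if and only if, for some invertible matrix $N$, some $a\in(-1,1)$, and some $\eta\in[0,1]$, the vector $x_t\equiv Ny_t$ satisfies
\begin{equation}\label{eq:normal}
x_{1t}-ax_{1,t-1}=\varepsilon_{1t}-a\eta\,\varepsilon_{1,t-1},\qquad x_{it}=\varepsilon_{it}\quad(i\ge2),
\end{equation}
with $\varepsilon_t$ i.i.d.\ $\mathcal N(0,I)$. The model's forecasts at horizons $s\ge1$ are
\begin{equation}\label{eq:forecastN}
E^\theta_t[y_{t+s}]=a^s(1-\eta)\,N^{-1}e_1e_1'N\sum_{\tau=0}^\infty(a\eta)^\tau y_{t-\tau}.
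\end{equation}
\end{proposition}

The parameters $N$, $a$, and $\eta$ are not linked by any constraint. The agent can therefore choose her cross-sectional weights separately from her view of the dynamics.

\subsection{Pseudo-True One-State Models}

For $(a,\eta)\in[-1,1]\times[0,1]$, define\footnote{I take $0^0=1$. At the corners $(\pm1,1)$ the formula is indeterminate, and I set $\Omega=0$, its value on the rest of the edge $\eta=1$. The proof of Theorem \ref{thm:variance} shows that this is the continuous extension.}
\[
\Omega(a,\eta)\equiv-\frac{a^2(1-\eta)^2}{1-a^2\eta^2}\,I+\frac{2(1-\eta)(1-a^2\eta)}{1-a^2\eta^2}\sum_{\tau=1}^\infty a^\tau\eta^{\tau-1}C_\tau .
\]
The main theorem is the following:

\begin{theorem}[Molavi]\label{thm:main}
The forecasts of every pseudo-true one-state model $\theta$ satisfy
\begin{equation}\label{eq:forecast}
E^\theta_t[y_{t+s}]=a^s(1-\eta)\,qp'\sum_{\tau=0}^\infty a^\tau\eta^\tau y_{t-\tau},\qquad s\ge1.
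\end{equation}
Here $(a,\eta)$ maximizes the largest eigenvalue $\lambda_{\max}(\Omega(\cdot,\cdot))$ over $[-1,1]\times[0,1]$, and $p=\Gamma_0^{-1/2}u$ and $q=\Gamma_0^{1/2}u$ for a unit eigenvector $u$ of $\Omega(a,\eta)$ belonging to that eigenvalue.
\end{theorem}

The proof also explains the statement. The quadratic form $u'\Omega(a,\eta)u$ is the $R^2$ obtained when the index $y^u_{t+1}$ is forecast by $a(1-\eta)\sum_\tau(a\eta)^\tau y^u_{t-\tau}$. By \eqref{eq:identity}, the agent picks the index and the rule with the highest $R^2$. The vector $p$ holds the weights of that index, and $q=\E[y_ty^u_t]$ holds the coefficients from regressing the observables on it.

The agent also gets the unconditional second moments right:

\begin{theorem}[Molavi]\label{thm:variance}
Pseudo-true one-state models exist, and each of them satisfies $E^\theta[y_ty_t']=\Gamma_0$.
\end{theorem}

The reason is that, with $a\eta$ held fixed, choosing $a$ amounts to fitting an AR(1) by least squares to a filtered version of the index. Such a fit reproduces the variance and the first autocovariance of the series being fitted.

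\subsection{One-State Models Under Exponential Ergodicity}

Molavi calls $\PP$ \emph{exponentially ergodic} if $\rho(C_l)\le\rho(C_1)^l$ for every $l\ge1$. The maximization in Theorem \ref{thm:main} then has an explicit solution:

\begin{theorem}[Molavi]\label{thm:exp}
If $\PP$ is exponentially ergodic, every pseudo-true one-state model has $E^\theta_t[y_{t+s}]=a^sqp'y_t$. Here $|a|=\rho(C_1)$, and $p=\Gamma_0^{-1/2}u$ and $q=\Gamma_0^{1/2}u$ for a unit vector $u$ with $C_1u=au$.
\end{theorem}

Under this assumption, the agent's rules cannot forecast any index better than one can forecast an AR(1) with coefficient $\rho(C_1)$. The best forecast of that AR(1) uses only its latest value.

\subsection{Markovian $d$-State Models}

A model is \emph{Markovian} if it makes $y_t$ a Markov process. For such models, the argument extends from one index to $d$ of them:

\begin{theorem}[Molavi]\label{thm:markov}
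Let $d\le n$, and assume that $d=1$ or $\Gamma_1=\Gamma_1'$. If $\theta$ minimizes $\KLDR$ among Markovian $d$-state models, then
\[
E^\theta_t[y_{t+s}]=\sum_{i=1}^d a_i^s\,q_ip_i'\,y_t\qquad\text{and}\qquad E^\theta[y_ty_t']=\Gamma_0 .
\]
Here $a_1,\dots,a_d$ are $d$ eigenvalues of $C_1$ of largest magnitude, counted with multiplicity, and $p_i=\Gamma_0^{-1/2}u_i$ and $q_i=\Gamma_0^{1/2}u_i$ for corresponding orthonormal eigenvectors $u_i$.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

Fitting a one-state model to a vector process amounts to choosing one index and forecasting it from its own past. Coordinates that display this fact reduce Molavi's characterization to the inequality $\log g\le g-1$. The change of coordinates is available for any $d\le n$, but for $d>1$ it leaves a multivariate forecasting problem. I have not attempted to solve that problem beyond the case in Theorem \ref{thm:markov}.

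\appendix
\section{Proofs}

Let $L$ be the lag operator. Given $(a,\eta)$ with $|a\eta|<1$, write
\[
b\equiv a\eta,\qquad \psi(L)\equiv\frac{1-aL}{1-bL}=1-(a-b)\sum_{j=1}^\infty b^{j-1}L^j .
\]

\subsection*{Proof of Proposition \ref{prop:normal}}

\paragraph*{One variable.} Let $\xi_t$ be the sum of a stationary Gaussian AR(1) with coefficient $a$ and an independent Gaussian white noise, not both zero. The innovation variance of the former and the variance of the latter can be written as
\[
\sigma^2(1-\eta)(1-a^2\eta)\qquad\text{and}\qquad\sigma^2\eta
\]
with $\sigma>0$ and $\eta\in[0,1]$, because the ratio of these expressions moves continuously from $\infty$ to $0$ as $\eta$ moves from $0$ to $1$. Conversely, every such $(\sigma,\eta)$ gives an admissible pair of variances. The autocovariances of $(1-aL)\xi_t$ are then $\sigma^2(1+b^2),\,-\sigma^2b,\,0,\,0,\dots$, which are also those of $\sigma(1-bL)\varepsilon_{1t}$. So $\xi_t/\sigma$ has the law of the process $x_{1t}$ in \eqref{eq:normal}.

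\paragraph*{Several variables.} By the scalar case, a process \eqref{eq:normal} has the law of $e_1$ times an AR(1), plus independent vector white noise. Thus $y_t=N^{-1}x_t$ is a non-singular one-state model (with $B=0$ if $\eta=1$).

Conversely, take a one-state model with invertible variance $V$. Let $N=OV^{-1/2}$, with the orthogonal matrix $O$ chosen so that $NB'$ is a multiple of $e_1$. Then $x_t=Ny_t$ has variance $I$, and its autocovariances at non-zero lags are multiples of $e_1e_1'$. Its coordinates are therefore independent Gaussian processes, and all but the first are standard white noises. The first is an AR(1) plus white noise, so rescaling the first row of $N$ gives \eqref{eq:normal}.

\paragraph*{Forecasts.} The shock $\varepsilon_{1,t+1}=\psi(L)x_{1,t+1}$ is independent of the history up to $t$. Hence $E^\theta_t[x_{1,t+1}]=a(1-\eta)\sum_{\tau\ge0}b^\tau x_{1,t-\tau}$. By \eqref{eq:normal}, each further period multiplies this forecast by $a$, and the other coordinates have forecast zero. Applying $N^{-1}$ gives \eqref{eq:forecastN}.\qed

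\subsection*{Proof of Theorem \ref{thm:main}}

Fix a model $\theta$ with normal form $(N,a,\eta)$. Regard $x_t=Ny_t$ and $\varepsilon_t=(\psi(L)x_{1t},x_{2t},\dots,x_{nt})'$ as functions of the data, so that they are also defined under $\PP$.

\paragraph*{The likelihood.} The usual Gaussian prediction-error formula reads
\begin{equation}\label{eq:likelihood}
2\KLDR(\theta)=\E\|\varepsilon_t\|^2-\log\det(NN')+\text{constant}.
\end{equation}
For completeness, I verify it. The determinant is the Jacobian of $y_t\mapsto x_t$, and the white-noise coordinates contribute $\E[\varepsilon_{it}^2]$ each. For the first coordinate, apply $\psi(L)$ to $x_{11},\dots,x_{1T}$ with presample values replaced by zero. This map has unit Jacobian and produces $\tilde\varepsilon_t=\varepsilon_{1t}+b^{t-1}\zeta$, where $\zeta\equiv(a-b)\sum_{j\ge0}b^jx_{1,-j}$. Under the model, $\tilde\varepsilon\sim\mathcal N(0,I+hh')$ with $h_t=b^{t-1}\Var^\theta(\zeta)^{1/2}$. Minus twice its log density is
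\[
T\log2\pi+\|\tilde\varepsilon\|^2+\log(1+\|h\|^2)-\frac{(h'\tilde\varepsilon)^2}{1+\|h\|^2}.
\]
Under $\PP$, $\E[\tilde\varepsilon_t^2]$ converges to $\E[\varepsilon_{10}^2]$. The last two terms have expectations bounded in $T$, since $\sum_t|h_t|<\infty$. Dividing by $T$ gives \eqref{eq:likelihood}.

\paragraph*{The matrix $\Omega$.} Summing geometric series shows that the coefficients $\psi_j$ of $\psi$ satisfy
\[
\sum_{j\ge0}\psi_j^2=1+\frac{(a-b)^2}{1-b^2},\qquad
\sum_{j\ge0}\psi_j\psi_{j+\tau}=-\frac{(a-b)(1-ab)}{1-b^2}\,b^{\tau-1}\quad(\tau\ge1).
\]
The index $y^u_t$ has unit variance and autocorrelations $u'C_\tau u$. Substituting $b=a\eta$ therefore gives
\begin{equation}\label{eq:mse}
m\equiv\E\bigl[(\psi(L)y^u_t)^2\bigr]=1-u'\Omega(a,\eta)u
\end{equation}
for every unit vector $u$, whenever $|b|<1$. For $|a|<1$ the filter $\psi$ is invertible, so $m>0$.

\paragraph*{The identity.} Write the first row of $N\Gamma_0^{1/2}$ as $ku'$ with $k>0$ and $\|u\|=1$, so that $x_{1t}=ky^u_t$. With $m$ as in \eqref{eq:mse}, set
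\begin{equation}\label{eq:G}
G\equiv\diag(\sqrt m,1,\dots,1)\,N\Gamma_0^{1/2}.
\end{equation}
The squared length of the $i$th row of $G$ is $\E[\varepsilon_{it}^2]$. Thus $\tr(GG')=\E\|\varepsilon_t\|^2$, while $\det(GG')=m\det(NN')\det\Gamma_0$. Equation \eqref{eq:likelihood} becomes
\[
2\KLDR(\theta)=\log m+\Delta(G)+\text{constant},\qquad \Delta(G)\equiv\tr(GG')-\log\det(GG')-n .
\]
This is \eqref{eq:identity}, with $g_1,\dots,g_n$ the eigenvalues of $GG'$. In particular, $\Delta(G)\ge0$, with equality exactly when $G$ is orthogonal.

\paragraph*{The minimizers.} Every triple $(a,\eta,u)$ with $|a|<1$ is compatible with $\Delta(G)=0$: take an orthogonal $G$ with first row $u'$ and solve \eqref{eq:G} for $N$. Therefore $\theta$ is pseudo-true if and only if $G$ is orthogonal and $(a,\eta,u)$ maximizes $u'\Omega(a,\eta)u$ subject to $|a|<1$, $\eta\in[0,1]$, and $\|u\|=1$. Allowing $|a|=1$ does not raise the supremum, because $\Omega$ is continuous in $a\in[-1,1]$ for each $\eta$. So $(a,\eta)$ maximizes $\lambda_{\max}(\Omega)$ over the closed rectangle, and $u$ is a top eigenvector of $\Omega(a,\eta)$. Finally, $G$ is orthogonal with first row $u'$, so
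\[
N^{-1}e_1e_1'N=\Gamma_0^{1/2}G'e_1e_1'G\,\Gamma_0^{-1/2}=\Gamma_0^{1/2}uu'\Gamma_0^{-1/2}=qp'.
\]
This turns \eqref{eq:forecastN} into \eqref{eq:forecast}.\qed

\subsection*{Proof of Theorem \ref{thm:variance}}

Suppose $(a,\eta,u)$ maximizes $u'\Omega(a,\eta)u$ over the closed rectangle and the unit sphere, and suppose $a\neq b$, so that $|b|<|a|$. Let $\xi_t\equiv(1-bL)^{-1}y^u_t$, and let $r$ be its true lag-one autocorrelation. Then $|r|<1$, since otherwise $y^u_t=\pm y^u_{t-1}$. For any $\alpha$ with the sign of $a$ and $|b|<|\alpha|\le1$, the pair $(\alpha,b/\alpha)$ is feasible, and \eqref{eq:mse} gives
\[
1-u'\Omega(\alpha,b/\alpha)u=\E[(\xi_t-\alpha\xi_{t-1})^2]=\E[\xi_t^2]\bigl(1-r^2+(\alpha-r)^2\bigr).
\]
This is minimized at $\alpha=a$. The minimum cannot be at $|\alpha|=1$, so it is interior. Hence
\begin{equation}\label{eq:yw}
a=r\in(-1,1),\qquad m=(1-a^2)\,\E[\xi_t^2].
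\end{equation}

\paragraph*{Existence.} The bounds $|a-b|\le1-|b|$ and $0\le1-ab\le1-b^2$ give
\[
\rho(\Omega(a,\eta))\le(1-|b|)\Bigl(1+2\sum_{\tau\ge1}|b|^{\tau-1}\rho(C_\tau)\Bigr).
\]
The right side tends to zero as $|b|\to1$, because $C_\tau\to0$. So $\Omega$ is continuous on the closed rectangle, and a maximizer exists. If $a\ne b$, it has $|a|<1$ by \eqref{eq:yw}. If $a=b$, the maximum is zero and is also attained at $a=0$. In both cases, the last step of the previous proof supplies a pseudo-true model.

\paragraph*{Variance.} Let $\theta$ be pseudo-true. Under $\theta$, the vector $G\Gamma_0^{-1/2}y_t=(y^u_t,x_{2t},\dots,x_{nt})'$ has independent coordinates, and $\psi(L)y^u_t$ is white noise with variance $m$. Since $G$ is orthogonal, it suffices to show that $\Var^\theta(y^u_t)=1$. If $a=b$, then $\psi=1$ and $m=1$, and this is immediate. Otherwise, $\xi_t$ is under $\theta$ an AR(1) with coefficient $a$ and innovation variance $m$. By \eqref{eq:yw}, it has the same variance and lag-one autocovariance under $\theta$ as under $\PP$. So $y^u_t=\xi_t-b\xi_{t-1}$ has the same variance under both, namely one.\qed

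\subsection*{Proof of Theorem \ref{thm:exp}}

Let $(a,\eta,u)$ come from a pseudo-true model, and put $\rho\equiv\rho(C_1)$. Since $\Omega(\alpha,0)=2\alpha C_1-\alpha^2I$, an eigenvalue $\alpha$ of $C_1$ with $|\alpha|=\rho$ and its eigenvector achieve the value $\rho^2$. Hence $m\le1-\rho^2$.

Now let $\xi_t$ be a unit-variance AR(1) with coefficient $\rho$, and let $\hat\xi_t\equiv|a|(1-\eta)\sum_{\tau\ge0}|b|^\tau\xi_{t-\tau}$. By assumption, $a^\tau u'C_\tau u\le|a|^\tau\rho^\tau$, and these terms have non-negative coefficients in $u'\Omega(a,\eta)u$. Applying the calculation in \eqref{eq:mse} to $\xi_t$, with parameters $(|a|,\eta)$, gives
\[
m\ge\Var(\xi_{t+1}-\hat\xi_t)=1-\rho^2+\Var(\rho\xi_t-\hat\xi_t).
\]
So $\hat\xi_t=\rho\xi_t$. Because $\xi_t$ has a positive spectral density, the coefficients on the two sides agree: $|a|(1-\eta)=\rho$ and $\rho|b|=0$.

If $\rho=0$, the forecasts \eqref{eq:forecast} vanish, and the claimed formula holds with $a=0$. If $\rho>0$, then $\eta=0$ and $|a|=\rho$, and $m=1-\rho^2$ reduces to $u'C_1u=a$. Thus $u$ attains an extreme value of the quadratic form of $C_1$ on the unit sphere, so $C_1u=au$.\qed

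\subsection*{Proof of Theorem \ref{thm:markov}}

\paragraph*{Normal form.} Take a non-singular Markovian $d$-state model. Choose $N=OV^{-1/2}$ as in the proof of Proposition \ref{prop:normal}, now placing the columns of $NB'$ in the span of the first $d$ coordinate vectors. Then $Ny_t$ splits into a $d$-dimensional block and $n-d$ independent standard white noises. The block is a stationary Gaussian Markov process, hence a VAR(1). Its innovation variance is invertible, because $\Var^\theta_t(y_{t+1})\succeq B'QB+R$ and the latter matrix has the same kernel as $V$. Transform the first $d$ rows of $N$ so that this variance is $I$. Conversely, any invertible $N$ and any stable VAR(1) with standard innovations define a Markovian $d$-state model, with the block as its state.

\paragraph*{The identity.} Write the first $d$ rows of $N\Gamma_0^{1/2}$ as $KU'$, with $K$ an invertible $d\times d$ matrix and $U'U=I$. Put $\chi_t\equiv U'\Gamma_0^{-1/2}y_t$, and let $F\chi_t$ be the model's forecast of $\chi_{t+1}$. Under either hypothesis of the theorem, $X\equiv\E[\chi_{t+1}\chi_t']$ is symmetric and equals $U'C_1U$. The true variance of $\chi_{t+1}-F\chi_t$ is therefore
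\[
M\equiv I-X^2+(F-X)(F-X)'=U'(I-C_1^2)U+U'C_1(I-UU')C_1U+(F-X)(F-X)'.
\]
The first term on the right is positive definite, since $\rho(C_1)<1$, and the other two are positive semidefinite.

Formula \eqref{eq:likelihood} holds with $K(\chi_t-F\chi_{t-1})$ as the first block of $\varepsilon_t$, because the likelihood of a Markov model factors after the first observation. Set $G\equiv\diag(KM^{1/2}K^{-1},I)\,N\Gamma_0^{1/2}$. Then $\tr(GG')=\E\|\varepsilon_t\|^2$ and $\det(GG')=\det M\det(NN')\det\Gamma_0$, so
\[
2\KLDR(\theta)=\log\det M+\Delta(G)+\text{constant}.
\]

\paragraph*{The minimizers.} Poincar\'e's separation theorem \citep[Section~4.3]{HornJohnson} states that, for symmetric $H$ and $U'U=I$, the $i$th smallest eigenvalue of $U'HU$ is at least the $i$th smallest eigenvalue of $H$. Hence
\[
\det M\ge\det\bigl(U'(I-C_1^2)U\bigr)\ge\prod_{i=1}^d(1-a_i^2).
\]
The first inequality is tight exactly when $F=X$ and the range of $U$ is invariant under $C_1$. Given this, the second is tight exactly when that range is spanned by eigenvectors $u_1,\dots,u_d$ for $d$ eigenvalues of largest magnitude. These choices make $F$ stable. They are also compatible with $\Delta(G)=0$: take $K=M^{-1/2}$, and let the remaining rows of $N\Gamma_0^{1/2}$ complete $U'$ to an orthogonal matrix. Every minimizer therefore makes both inequalities tight and has $G$ orthogonal.

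Orthogonality of $G$ gives $KMK'=I$. So, under $\theta$, $\chi_t$ is a VAR(1) with coefficient $X$ and innovation variance $M=I-X^2$, and its variance is $I$. Orthogonality also shows that the remaining part $(I-UU')\Gamma_0^{-1/2}y_t$ is white noise with variance $I-UU'$, independent of $\chi$. It follows that $E^\theta[y_ty_t']=\Gamma_0$ and
\[
E^\theta_t[y_{t+s}]=\Gamma_0^{1/2}UX^sU'\Gamma_0^{-1/2}y_t=\sum_{i=1}^da_i^s\,q_ip_i'\,y_t,
\]
as claimed.\qed

\end{document}
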